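\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\hbC}{\hat{\mathbb{C}}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}

\newcommand{\TS}{\mathit{TS}}
\newcommand{\AT}{\mathit{AT}}
\newcommand{\PB}{\mathit{PB}}
\newcommand{\CM}{\mathit{CM}}
\newcommand{\UH}{\mathit{UH}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{mainth}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\runin}[1]{\smallskip\noindent{\bfseries\boldmath #1 }\nopagebreak[4]}

\begin{document}

\title[Singularities of Schr\"oder maps]{Singularities of Schr\"oder maps
and degrees of pullbacks}
\author{Claude}
\date{Autonomous unpublished manuscript}


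\begin{abstract}
 Drasin and Okuyama located the transcendental singularities of a
 Schr\"oder map of a rational function $f$, and in particular the periodic
 and the direct ones, in terms of the dynamics of $f$.
 We give a short proof of their theorem. All three assertions come from
 one fact: the pullbacks of a disk along a singularity have unbounded degree.
 The function theory required is Harnack's inequality and the mean value
 inequality. The proof also shows that direct singularities lie over
 superattracting cycles.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $f$ is a rational function of degree $d\ge 2$, with iterates $f^k$
and critical set $C(f)$; our reference for complex dynamics is \cite{Milnor}.
Suppose that $z_0$ is a repelling fixed point of $f^p$, with multiplier $\lambda$.
The {\itshape Schr\"oder map} of $f$ at $z_0$ is the meromorphic solution $h$ of
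\begin{gather}
 f^p(h(w))=h(\lambda w)\qquad(w\in\bC)\label{eq:Schroder}
\end{gather}
normalized by $h(0)=z_0$ and (in a local coordinate) $h'(0)=1$.
It is transcendental, since otherwise \eqref{eq:Schroder} would give
$d^p\deg h=\deg h$.

\begin{notation}
 We write $U_r(a)$ for the open spherical disk with center $a$ and radius $r$,
 $F(f)$ for the Fatou set and $J(f)$ for the Julia set.
 The sets of attracting (including superattracting), parabolic and Cremer
 periodic points are $\AT(f)$, $\PB(f)$ and $\CM(f)$.
 A point $c$ is {\itshape recurrent} if it belongs to the set $\omega_f(c)$
 of subsequential limits of $(f^k(c))$. The {\itshape Ma\~n\'e set} $M(f)$
 is the union of the sets $\omega_f(c)$ over all recurrent $c\in C(f)\cap J(f)$.
\end{notation}

A {\itshape pullback of order $k$} of a domain $U$ is a component $V$ of
$f^{-k}(U)$, and its {\itshape degree} is that of the proper map $f^k:V\to U$.
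As in \cite{DO}, the {\itshape unhyperbolic set} $\UH(f)$ consists of the
points every connected open neighborhood of which has pullbacks of
arbitrarily large degree.

\begin{definition}
 A {\itshape transcendental singularity} of $h$ over $a\in\hbC$ is a family
 $\cA=\{A_r\}_{r>0}$, where $A_r$ is a component of $h^{-1}(U_r(a))$,
 $A_s\subset A_r$ for $s<r$, and $\bigcap_{r>0}A_r=\emptyset$.
 We then write $\cA\in\TS(h)$ and $h(\cA):=a$.
 The singularity is {\itshape direct} if $a\notin h(A_r)$ for some $r>0$.
 It is {\itshape periodic} if for some $q\in\bN$ the families
 $\{\lambda^qA_r\}$ and $\{A_r\}$ are equivalent, in the sense that
 each member of either family contains a member of the other.
\end{definition}

\begin{remark}
 In \cite{DO}, periodicity means $\Lambda^q\cA=\cA$, where $\Lambda\cA$ is
 the singularity equivalent to $\{\lambda A_r\}$. The definition above
 spells this out, and we shall not need the map $\Lambda$.
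\end{remark}

Our purpose is to give a simple proof of the following result.

\begin{mainth}[Drasin--Okuyama {\cite[Theorem 1]{DO}}]\label{th:main}
 Every Schr\"oder map $h$ of $f$ satisfies
 \begin{gather}
  h(\TS(h))\subset\AT(f)\cup\PB(f)\cup M(f),\label{eq:all}\\
  h(\{\cA\in\TS(h);\ \cA\text{ is periodic}\})
  \subset\AT(f)\cup\PB(f)\cup\CM(f),\label{eq:periodic}\\
  h(\{\cA\in\TS(h);\ \cA\text{ is direct}\})\subset\AT(f).\label{eq:direct}
 \end{gather}
\end{mainth}

Since $h$ is also a Schr\"oder map of $f^p$, the essential case is $p=1$.
Then for $\cA=\{A_r\}\in\TS(h)$ over $a$, the connected set
$h(\lambda^{-k}A_r)$ is mapped by $f^k$ into $U_r(a)$. We denote by
$V_r^{-k}$ the pullback of $U_r(a)$ of order $k$ which contains it.

\begin{mainth}\label{th:degree}
 Let $p=1$, and let $\cA=\{A_r\}\in\TS(h)$ lie over $a$. Then for every $r>0$,
 \begin{gather}
  \lim_{k\to\infty}\deg(f^k:V_r^{-k}\to U_r(a))=\infty.\label{eq:degree}
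 \end{gather}
 If $a\notin h(A_r)$, then also
 \begin{gather}
  \sup_{k\in\bN}\#(V_r^{-k}\cap f^{-k}(a))<\infty.\label{eq:count}
 \end{gather}
\end{mainth}

Theorem \ref{th:main} follows quickly (\S\ref{sec:main}).
By \eqref{eq:degree}, $a$ is unhyperbolic, and a periodic $\cA$ cannot
lie over a repelling or Siegel point. When $\cA$ is direct,
\eqref{eq:count} says that this growing degree is shared by boundedly many
preimages of $a$. That forces $a$ to lie on a {\itshape superattracting} cycle,
which is a little more than \eqref{eq:direct} (compare \cite[Theorem 2]{DO}).

\runin{Earlier work.}
The proof in \cite{DO} constructs the bijection $\Lambda$, and then combines
Valiron's formula for the order of $h$, the Denjoy--Carleman--Ahlfors theorem,
the Bergweiler--Eremenko theorem on indirect singularities \cite{BE},
P\'erez-Marco's Siegel compacta \cite{PM} and Ma\~n\'e's theorem \cite{Mane}.
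Of these we keep only a part of the last, which serves to pass from $\UH(f)$
to the right side of \eqref{eq:all}. We prove that part as well.

Theorem \ref{th:degree} rests on Lemma \ref{th:omitted}, which bounds the
number of points of a domain $V$ omitted by $h$ on a component of $h^{-1}(V)$.
The statement of the lemma is not new: by a theorem of Heins
\cite[Theorem $4'$]{Heins} (see also \cite[Theorem 1]{Bolsch} and \cite{Herring}),
it holds for all nonconstant meromorphic functions on $\bC$, with the bound $2$.
Any bound will do here, and we obtain one directly.
The closest precedents for our use of it are in \cite{DO} itself.
In \S5 there, the finiteness of the omitted set, for an attracting basin $V$,
is used to produce indirect singularities; and the injectivity argument of our
\S\ref{sec:degree} appears in \S4 there for rotation domains.
It is also well known that univalent pullbacks yield inverse branches of $h$;
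see \cite{LM} and \cite[\S3]{MP}, where the argument is credited to A.~Epstein.

\section{Dynamical and function-theoretic results}\label{sec:results}

\runin{Ma\~n\'e's theorem.}
The following is due to Ma\~n\'e \cite[Theorem II]{Mane} for points of $J(f)$,
and is standard for points of $F(f)$. A proof covering both cases is given in
\S\ref{sec:Mane}, which readers who know the result may skip.

\begin{theorem}\label{th:Mane}
 $\UH(f)\subset\AT(f)\cup\PB(f)\cup M(f)$.
\end{theorem}

\runin{Omitted values.}
In the next proof, the upper bound \eqref{eq:upper} is a case of a principle of
Clunie and Hayman \cite{CH}, proved with harmonic functions as in \cite{BaE}.
The area estimate after it is a standard crude substitute for Carleman's inequality.

\begin{lemma}\label{th:omitted}
 For every Schr\"oder map $h$ there is $N<\infty$ such that
 \begin{gather*}
  \#(V\setminus h(A))\le N
 \end{gather*}
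 for every domain $V\subset\hbC$ and every component $A$ of $h^{-1}(V)$.
\end{lemma}

\begin{proof}
 Choose $\sigma\ge 1$ so that $f^p$ is $|\lambda|^{\sigma}$-Lipschitz in the
 spherical metric, and put $N:=2^{\sigma+2}$. By \eqref{eq:Schroder},
 the spherical derivative $h^\#:=|h'|/(1+|h|^2)$ satisfies
 $h^\#(\lambda w)\le|\lambda|^{\sigma-1}h^\#(w)$, so that
 \begin{gather}
  h^\#(w)=O(|w|^{\sigma-1})\qquad(w\to\infty).\label{eq:spherical}
 \end{gather}

 It is enough to show that $E:=V\cap\partial h(A)$ has at most $N$ points.
 For then $h(A)$ is a nonempty, open and relatively closed subset of the
 connected set $V\setminus E$, and so equals it.

 Let $b_1,\ldots,b_n$ ($n\ge 2$) be distinct points of $E$.
 None of them is in the open set $h(A)$. After a rotation of the sphere,
 which does not change $h^\#$, all are finite. Take $\epsilon>0$ so that the
 disks $\{|z-b_j|\le\epsilon\}$ are disjoint and lie in $V$, and put
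 \begin{gather*}
  u_j:=\log^+\frac{\epsilon}{|h-b_j|}\ \text{ on }A,\qquad
  u_j:=0\ \text{ on }\bC\setminus A.
 \end{gather*}
 Since $h(\partial A)\cap V=\emptyset$, $u_j$ vanishes near $\partial A$.
 Hence $u_j$ is continuous and subharmonic on $\bC$, and it is harmonic on
 $T_j:=\{u_j>0\}$. The sets $T_j$ are nonempty and mutually disjoint.

 Given $w\in T_j$, let $w'$ be a point of $\partial T_j$ nearest to $w$.
 Then $|w-w'|\le|w|+O(1)$ and $|h(w')-b_j|=\epsilon$. Harnack's inequality in
 the disk of radius $|w-w'|$ about $w$ gives
 \begin{gather*}
  u_j(w'+t(w-w'))\ge\frac{t}{2-t}\,u_j(w)\qquad(0<t<1).
 \end{gather*}
 Divide by $t$ and let $t\to0$. Using \eqref{eq:spherical} and
 $|h(w')|\le|b_j|+\epsilon$, we obtain
 \begin{gather}
  u_j(w)\le 2|w-w'|\frac{|h'(w')|}{\epsilon}=O(|w|^{\sigma})
  \qquad(w\to\infty).\label{eq:upper}
 \end{gather}

 Now put $M_j(R):=\max_{|w|\le R}u_j(w)$, and let $\theta_j(R)\cdot\pi R^2$ be
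 the area of $T_j\cap\{|w|<2R\}$, so that $\sum_j\theta_j(R)\le 4$.
 The mean value inequality on disks of radius $R$ shows that
 $M_j(R)\le\theta_j(R)M_j(2R)$. By the inequality of arithmetic and
 geometric means, the product $P:=M_1\cdots M_n$ satisfies
 \begin{gather*}
  P(2R)\ge(n/4)^nP(R).
 \end{gather*}
 Fix $R$ so large that $P(R)>0$. Then $P(2^kR)\ge(n/4)^{nk}P(R)$, while
 $P(2^kR)=O(2^{\sigma nk})$ as $k\to\infty$ by \eqref{eq:upper}.
 Hence $n/4\le 2^{\sigma}$, that is, $n\le N$.
\end{proof}

\section{Proof of Theorem \ref{th:degree}}\label{sec:degree}

Write $U_r:=U_r(a)$. By \eqref{eq:Schroder},
$\lambda^{-k}h^{-1}(U_r)=h^{-1}(f^{-k}(U_r))$. Hence $\lambda^{-k}A_r$ is a
component of $h^{-1}(V_r^{-k})$, and Lemma \ref{th:omitted} gives
\begin{gather}
 \#(V_r^{-k}\setminus h(\lambda^{-k}A_r))\le N\qquad(k\in\bN).\label{eq:few}
\end{gather}
If $a\notin h(A_r)$, then $h(\lambda^{-k}A_r)$ contains no point of $f^{-k}(a)$.
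This proves \eqref{eq:count}.

Suppose that \eqref{eq:degree} fails. Each $f:V_r^{-k-1}\to V_r^{-k}$ is proper
and degrees multiply, so there is $m\in\bN$ such that
$f^j:V_r^{-m-j}\to V_r^{-m}$ is injective for all $j\in\bN$.
Put $A:=\lambda^{-m}A_r$ and $V:=V_r^{-m}$.
If $w,w'\in A$ and $h(w)=h(w')$, then $h(\lambda^{-j}w)$ and $h(\lambda^{-j}w')$
are points of $V_r^{-m-j}$ with the same image under $f^j$, and so coincide.
As $h$ is injective near $0$, taking $j$ large gives $w=w'$.

Thus $h|A$ has a univalent inverse $g$, which by \eqref{eq:few} is defined on
$V$ minus a finite set. Being injective, $g$ has no essential singularity in $V$.
Nor has it a pole $b\in V$: otherwise $g$ would map each small punctured
neighborhood of $b$ onto a punctured neighborhood of $\infty$, so that
$h(w)\to b$ as $w\to\infty$, whereas $h$ is transcendental.
Hence $g$ extends holomorphically to $V$.

The set $K:=V\cap f^{-m}(\overline{U_{r/2}})$ is compact and
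$A_{r/2}\subset\lambda^mg(K)$, so $A_{r/2}$ is bounded.
Since $\overline{A_s}\subset A_t$ for $s<t$, we get
$\bigcap_{s>0}A_s=\bigcap_{s>0}\overline{A_s}\neq\emptyset$,
a contradiction.\qed

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Let $\cA=\{A_r\}\in\TS(h)$ lie over $a$. Applying \eqref{eq:degree} to $f^p$,
we find that $a\in\UH(f^p)\subset\UH(f)$, and \eqref{eq:all} follows from
Theorem \ref{th:Mane}.

Periodic points and their types do not change when $f$ is replaced by an iterate,
so from now on we take $p=1$.

\runin{Periodic $\cA$.}
Replacing $(f,\lambda)$ by $(f^q,\lambda^q)$, we may take $q=1$.
Given $k$ and $r$, we then have $A_s\subset\lambda^{-k}A_r$, and hence
$h(A_s)\subset V_r^{-k}$, for all small $s$. Therefore $a\in\overline{V_r^{-k}}$.
Taking $k=1$ and letting $r\to0$ gives $f(a)=a$. So $a\in f^{-k}(U_r(a))$,
and $V_r^{-k}$ is the component of this set which contains $a$.

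If $a$ were a repelling or Siegel point, the branch $\phi$ of $f^{-1}$ fixing $a$
would map some neighborhood of $a$ into itself. For small $r$, every
$V_r^{-k}=\phi^k(U_r(a))$ would then have degree $1$, contrary to \eqref{eq:degree}.
This proves \eqref{eq:periodic}.

\runin{Direct $\cA$.}
Choose $r$ with $a\notin h(A_r)$. The degree of $V_r^{-k}$ is the sum of the
local degrees $\deg_bf^k$ over $b\in V_r^{-k}\cap f^{-k}(a)$. So by
\eqref{eq:degree} and \eqref{eq:count}, there are $k\in\bN$ and $b\in f^{-k}(a)$ with
\begin{gather*}
 \prod_{i=0}^{k-1}\deg_{f^i(b)}f=\deg_bf^k>d^{2d-2}.
\end{gather*}
Each factor is at most $d$, and $\#C(f)\le 2d-2$. Hence some critical point
occurs twice among $b,f(b),\ldots,f^{k-1}(b)$. It is periodic, and $a=f^k(b)$
lies on its cycle. Thus $a$ is superattracting, which proves \eqref{eq:direct}.\qed

\section{Proof of Theorem \ref{th:Mane}}\label{sec:Mane}

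The argument is Ma\~n\'e's \cite{Mane} (see also \cite{ST}), arranged with
hyperbolic disks; we claim no novelty for it. It uses two textbook facts
\cite[\S\S14, 16]{Milnor}.
\begin{itemize}
 \item If an open set $\Delta$ meets $J(f)$, then $f^k(\Delta)\supset J(f)$
       for all large $k$.
 \item Every Fatou component is eventually periodic (Sullivan), and a periodic one is
       an immediate attracting or parabolic basin or a rotation domain.
\end{itemize}

Let $a\notin\AT(f)\cup\PB(f)\cup M(f)$. Given $\eta>0$, every small enough
disk $U=U_r(a)$ has these properties:
\begin{itemize}
 \item[(a)] $U$ does not meet the orbit of any recurrent critical point $c$;
 \item[(b)] no $f^{-k}(U)$ contains a spherical disk of radius $\eta$.
\end{itemize}
For (a), the orbit of $c$ lies in the closed set $\omega_f(c)$, so we need
only check that $a\notin\omega_f(c)$. If $c\in J(f)$, then $\omega_f(c)\subset M(f)$.
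Otherwise the Fatou component of $c$ is periodic, and is not a rotation domain
since $c$ is critical; so $\omega_f(c)\subset\AT(f)\cup\PB(f)$.
If (b) failed for all $r$, compactness would give a disk $\Delta$ and
$k_n\to\infty$ such that $f^{k_n}\to a$ uniformly on $\Delta$.
By the first fact, $\Delta\subset F(f)$. The iterates have no constant limit on
a rotation domain, so the second fact would give $a\in\AT(f)\cup\PB(f)$.

Put $D:=d^{2d-2}$, and choose $\delta>0$ so that
\begin{itemize}
 \item[(c)] the distance from $f^k(c)$ to $c$ exceeds $\delta$ for all
       $k\ge1$ and all non-recurrent $c\in C(f)$;
 \item[(d)] for every simply connected domain $W$ of diameter at most $\delta$,
       each component of $f^{-1}(W)$ is simply connected and lies in a hemisphere.
\end{itemize}
Here (d) is possible by compactness and the local form $z\mapsto z^m$ of $f$.
Fix $U$ of diameter at most $\delta$ satisfying (a) and (b), where
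$\eta=\eta(\delta,D)$ will be specified below.
By a {\itshape ball} $B$ we mean a disk of radius $1$ in the hyperbolic metric of $U$,
and $B'$ is the concentric disk of radius $1/2$.

We show by induction on $k$ that {\itshape every pullback of order $k$ of a ball
is simply connected, has degree at most $D$, and has diameter at most $\delta$.}
For the ball centered at $a$, this gives $a\notin\UH(f)$.
The case $k=0$ is clear. Let $W$ be a pullback of order $k\ge1$ of a ball $B$.

\runin{The degree.}
The induction hypothesis applies to $f(W),\ldots,f^k(W)$, so by (d), $W$ is
simply connected and lies in a hemisphere. No critical point $c$ belongs to both
$f^i(W)$ and $f^j(W)$ with $0\le i<j\le k$. Otherwise $c,f^{j-i}(c)\in f^j(W)$,
so $c$ would be recurrent by (c), while $f^{k-j}(c)\in U$, contrary to (a).
Hence all but at most $2d-2$ of the maps $f:f^i(W)\to f^{i+1}(W)$ ($0\le i<k$)
are unbranched, and so conformal. Thus $W$ has degree at most $D$.

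\runin{The diameter.}
Identify $W$ and $B$ conformally with the unit disk, so that $B'$ becomes
$\{|z|<\tau\}$ for an absolute constant $\tau<1$.
Then $f^k$ becomes a Blaschke product with at most $D$ factors, and wherever its
modulus is less than $\tau$, some factor has modulus less than $\tau^{1/D}$.
So $W\cap f^{-k}(B')$ is covered by $D$ hyperbolic disks of $W$ whose radius
depends only on $D$. Rotate $W$ into the unit disk. By (b) and Koebe's
one-quarter theorem, the spherical metric on $W$ is at most an absolute constant
times $\eta$ times the hyperbolic metric. Hence there is $C=C(D)$ such that
\begin{gather}
 W\cap f^{-k}(B')\text{ is covered by $D$ open sets of diameter}\le C\eta.
 \label{eq:cover}
\end{gather}
This is now known for every pullback of order $k$ of every ball.

There are balls $B_1,\ldots,B_{\ell}$, where $\ell$ is an absolute constant, with
$B\subset\bigcup_iB_i'$. Each $B\cap B_i$ is hyperbolically convex, hence connected,
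so $W\cap f^{-k}(B_i)$ has at most $D$ components. Thus $W$ meets at most $D$
pullbacks of $B_i$ of order $k$. Applying \eqref{eq:cover} to all of these,
we cover $W$ by $\ell D^2$ open sets of diameter at most $C\eta$.
As $W$ is connected, its diameter is at most $\ell D^2C\eta$.
The choice $\eta:=\delta/(\ell D^2C)$ completes the induction.\qed

\end{document}
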